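\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem{MainTheorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\e}{\mathbf{e}_3}

\title[Removing the force from slow singularities]{Removing the force from slow Navier--Stokes singularities and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
At a singular point of the 3D Navier--Stokes equations, the critical integral $\iint|v|^5$ diverges at least logarithmically. We call the singularity slow if, along some sequence of times, it diverges no faster. We prove that if a local solution with forcing has a slow singularity, then one of its blow-up limits is realised by an unforced solution with smooth, compactly supported data. No self-similarity, Type I bound or spectral condition is assumed. As a first application, the optimal constant in the quantitative Prodi--Serrin estimate is the same with and without forcing. If slow singularities exist, it is attained by a solution whose $L^3(\log L)^{-1-\varepsilon}$ norms stay bounded. As a second application, any slow singularity yields a singularity of the Boussinesq equations for a fluid that starts from rest. The existence of slow singularities is not proved here.
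\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study the three-dimensional Navier--Stokes equations with forcing,
\begin{equation}\label{NSE}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=F,\qquad \dv v=0,\tag{NSE}
\end{equation}
together with the Boussinesq system
\begin{equation}\label{Bous}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=\theta\e,\qquad \partial_t\theta-\Delta\theta+v\cdot\nabla\theta=0,\qquad \dv v=0.\tag{Bous.}
\end{equation}
Both are invariant under
\begin{equation}\label{scaling}
(v_\lambda,p_\lambda,F_\lambda,\theta_\lambda)(x,t):=(\lambda v,\lambda^2p,\lambda^3F,\lambda^3\theta)(\lambda x,\lambda^2t).
\end{equation}

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that the $L^3$ norm is unbounded at a blow-up. Tao \cite{Tao21} obtained a triple logarithmic rate, from which Barker and Prange \cite{BP21} deduced the blow-up of a slightly supercritical Orlicz norm. Cutting off a solution creates a force, and so does buoyancy. Barker and Popkin \cite{BPo} therefore rebuilt the quantitative theory with a force. They found that local solutions and Boussinesq solutions obey criteria of the same strength.

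This leaves open whether the agreement comes from the equations or only from the method. \emph{Can a force, a localisation or a coupling produce a singularity milder than any that arises in the unforced Cauchy problem?} The role of the force has become a concrete issue. Blow-up with a smooth force was constructed in \cite{OAI} (see also \cite{LR}), and structural features of that construction are incompatible with an analytic force \cite{CIV}.

We answer the question for the slowest singularities that the Prodi--Serrin criterion allows. For a solution in $Q_1$ that is singular at the origin, put
\[
\kappa(v):=\liminf_{\tau\downarrow0}\frac{1}{\log(1/\tau)}\int_{-1}^{-\tau}\!\int_{B_1}|v|^5\,dxdt .
\]
This number is always positive. We call the singularity \emph{slow} if $\kappa(v)<\infty$. This holds under the Type I bound
\begin{equation}\label{typeI}
|v(x,t)|\le M(|x|+\sqrt{-t})^{-1},
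\end{equation}
but slowness only constrains an average over scales, and only along a subsequence. A \emph{blow-up limit} of $v$ is a limit of $v_{\lambda_i}$ in $L^2_{\rm loc}(\R^3\times(-\infty,0))$ with $\lambda_i\to0$.

\begin{MainTheorem}\label{T1}
Let $(v,p)$ be a suitable weak solution of \eqref{NSE} in $Q_1$ with $F\in L^6(Q_1)$, and suppose that the origin is a slow singular point. Then there are a blow-up limit $U$ of $v$, a number $\gamma>0$, and a strong solution $u$ of the \emph{unforced} equations on $\R^3\times[-1,0)$ with $u(\cdot,-1)\in C_c^\infty(\R^3)$, such that $u$ is singular at the origin and
\[
\sup_{-1\le t<0}|t|^{\frac15-\gamma}\|u(t)-U(t)\|_{L^5(\R^3)}<\infty,\qquad
\lim_{\tau\downarrow0}\frac{1}{\log(1/\tau)}\int_{-1}^{-\tau}\!\int_{\R^3}|u|^5\le\kappa(v).
\]
\end{MainTheorem}

The scale-invariant size of the $L^5$ norm is $|t|^{-1/5}$, so $u-U$ is subcritical.

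Let $\kappa_*$ be the infimum of $\kappa(v)$ over all suitable weak solutions in $Q_1$, with any force in $L^6(Q_1)$, that are singular at the origin. Thus $\kappa_*<\infty$ exactly when a slow singularity exists. The class $\mathcal S(E)$ below consists of suitable weak solutions whose energy, pressure and force are bounded by $E$; see Definition \ref{defS}.

\begin{MainTheorem}\label{T2}
We have $\kappa_*>0$, and the following statements hold.
\begin{enumerate}
\item For $0<\kappa<\kappa_*$ and $E\ge1$, every $v\in\mathcal S(E)$ satisfies
\begin{equation}\label{sharp}
\|v\|_{L^\infty(Q_{1/2})}\le C_{E,\kappa}\exp\Big(\frac1{2\kappa}\int_{Q_1}|v|^5\Big).
\end{equation}
\item Suppose that $\kappa_*<\infty$. For every $F\in C_c^\infty(\R^4)$, including $F=0$, and every sufficiently small $T>0$, there is a strong solution of \eqref{NSE} on $\R^3\times[0,T)$ with $v(\cdot,0)\in C_c^\infty(\R^3)$ which is singular at $(0,T)$ and satisfies
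\begin{gather}
\lim_{t\uparrow T}\frac{1}{\log\frac1{T-t}}\int_0^t\!\int_{\R^3}|v|^5=\kappa_*,\qquad
\limsup_{t\uparrow T}\frac{\|v(t)\|_{L^3(\R^3)}^3}{\log\frac1{T-t}}<\infty,\label{rates}\\
\sup_{0\le t<T}\int_{\R^3}\frac{|v(x,t)|^3}{(\log(e+|v(x,t)|))^{1+\varepsilon}}\,dx<\infty\qquad\text{for all }\varepsilon>0.\label{orlicz}
\end{gather}
\item For $\kappa>\kappa_*$ and large $E$, no estimate of the form \eqref{sharp} holds, even for unforced strong solutions on $\R^3$.
\end{enumerate}
\end{MainTheorem}

We obtain an unconditional alternative. Either \eqref{sharp} holds for every $\kappa$, so that the classical exponential Prodi--Serrin bound improves to a subexponential one. Or, already for unforced solutions with $C_c^\infty$ data, Tao's rate cannot be improved beyond $(\log\frac1{T-t})^{1/3}$ and the Orlicz criteria of \cite{BP21,BPo} cannot be extended to $L^3(\log L)^{-1-\varepsilon}$.

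Our last theorem shows that buoyancy alone can create the extremal singularity.

\begin{MainTheorem}\label{T3}
Suppose that $\kappa_*<\infty$. Then there are $\theta_0\in C_c^\infty(\R^3)$ and $T>0$ such that the solution of \eqref{Bous} with data $(v,\theta)(\cdot,0)=(0,\theta_0)$ is strong on $[0,T)$, is singular at $(0,T)$, and satisfies \eqref{rates}--\eqref{orlicz}.
\end{MainTheorem}

Conversely, a slow Boussinesq singularity with bounded temperature is a slow singularity of \eqref{NSE}. Hence slow singularities exist either for all or for none of the following: local forced solutions, the unforced Cauchy problem, and Boussinesq flows starting from rest. The least possible rate is the same in the three problems.

\begin{Remark}
We do not prove that $\kappa_*<\infty$. According to \cite{LR}, Alp\"oge and Buckmaster have announced unforced Type I blow-up through a backward discretely self-similar profile. Any singular solution obeying \eqref{typeI} gives $\kappa_*<\infty$, but none of our proofs uses that announcement. We make no claim about singularities that are not slow, so the gap between iterated and single logarithms remains open for general solutions. The constant $C_{E,\kappa}$ is not effective.
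\end{Remark}

\subsection{Comparison to previous literature and strategy}
The closest earlier result is due to Albritton and Barker \cite{AB}. They showed that local Type I singularities exist if and only if a Liouville theorem for ancient solutions fails. Their Type I condition differs from slowness, and the singular solutions they produce are local. Tao \cite{Tao13} proved several implications between forced and unforced regularity statements, without tracking the singularity or its rate.

For an exactly self-similar profile, it is well understood how to reach finite-energy data: one truncates the profile and adjusts finitely many unstable modes, as in \cite{MRRS}. That argument rests on the spectrum of a single operator. A general slow singularity gives instead an arbitrary sequence of linearised operators, one for each scale. Long periods of contraction may alternate with long periods of expansion, and then even exponentially small errors need not be correctable.

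We therefore do not perturb the given solution. We average its rescalings to obtain a scale-invariant probability measure on blow-up limits, in the spirit of Furstenberg's treatment of fractal measures \cite{Fur}. The logarithm of the norm of the linearised flow across one scale is at most $C(1+\iint|U|^5)$. Thus \emph{slowness is precisely the integrability hypothesis of the multiplicative ergodic theorem}. In the subcritical space $L^5(\R^3)$, the rescaled linearised flow is a compact perturbation of a strict contraction. Along almost every blow-up limit, only finitely many directions then need correcting, at subexponential cost. This cost is absorbed by the exponential decay of a subcritical force across scales. The fixed point argument is of the Lyapunov--Perron type familiar from stable manifold theory; compare \cite{Rue,LL}.

For Theorem \ref{T3}, we show that an oscillating initial temperature can generate approximately any velocity field and then disappear. The transfer from high to low frequencies follows an idea of Bourgain and Pavlovi\'c \cite{BoP}; see also \cite{CP}. Here it produces a very large mean temperature, which we must cancel. Brouwer's theorem then enforces the finitely many exact conditions, as in the control theory of Agrachev and Sarychev \cite{AS}.

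\subsection{Outline of the paper}
Section \ref{S2} collects the analytic and ergodic tools. Section \ref{S3} contains the main construction and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}.

\subsection{Notation and definitions}
We write $Q_r=B_r\times(-r^2,0)$ and $H^\infty=\bigcap_mH^m(\R^3)$. The Leray projector is $\LP$, and $\Cs$ is the space of divergence-free test fields. Norms without a domain are taken over $\R^3$, or over $\R^3\times I$ for functions of space and time. Set
\[
J:=[-1,-\tfrac14],\qquad X:=L^5_\sigma(\R^3),\qquad Y(I):=C(I;X)\cap L^{25/3}(\R^3\times I).
\]
Let $Su:=u_{1/2}$ be the rescaling \eqref{scaling} of a velocity field. With $\phi(x):=(1+|x|^2)^{-1}$, define
\[
h(u):=\int_J\int_{\R^3}|u|^5,\qquad \W(u):=\int_J\int_{\R^3}|u|^2\phi .
\]
Scaling and H\"older's inequality give
\begin{equation}\label{basic}
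\sum_{k=0}^{n-1}h(S^ku)=\int_{-1}^{-4^{-n}}\!\!\int_{\R^3}|u|^5,\qquad
\int_J\int_{|x|\ge R}|u|^2\phi\lesssim(1+R)^{-\frac15}h(u)^{\frac25}\quad(R\ge0).
\end{equation}

\begin{Definition}\label{defS}
A distributional solution of \eqref{NSE} in $Q_1$ is \textbf{suitable} if $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$, $p\in L^{3/2}$, and in the sense of distributions
\[
(\partial_t-\Delta)|v|^2+2|\nabla v|^2+\dv\big((|v|^2+2p)v\big)\le2F\cdot v .
\]
We write $v\in\mathcal S(E)$ if these norms of $v$ and $p$, and $\|F\|_{L^6(Q_1)}$, are at most $E$. A point $z$ is \textbf{singular} if $v\notin L^\infty(z+Q_r)$ for all small $r$. A solution on $\R^3\times I$ is \textbf{strong} if $v$, and $\theta$ when present, belong to $C(I;H^m)$ for all $m$.
\end{Definition}

\section{Ingredients for the removal of the force}\label{S2}
\subsection{The linearised equations}
\begin{Lemma}\label{heat}
Let $q\in\{3,5\}$ and $I=[t_0,t_1]$, and set
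\[
w(t)=e^{(t-t_0)\Delta}a+\int_{t_0}^te^{(t-s)\Delta}\LP(g-\dv G)\,ds.
\]
Then
\[
\|w\|_{C_tL^q_x}+\|w\|_{L^{5q/3}_{t,x}}\lesssim\|a\|_{L^q}+\|g\|_{L^1_tL^q_x}+\|G\|_{L^{5q/(q+3)}_{t,x}} .
\]
\end{Lemma}
\begin{proof}
Since the Riesz transforms are bounded, it suffices to treat the scalar heat equation with smooth data. Let $N^q=\|w\|_{L^\infty_tL^q_x}^q+\|\nabla|w|^{q/2}\|_{L^2_{t,x}}^2$. Sobolev's inequality and interpolation give $\|w\|_{L^{5q/3}_{t,x}}\lesssim N$. Testing the equation with $|w|^{q-2}w$ gives
\[
N^q\lesssim\|a\|_{L^q}^q+\|g\|_{L^1_tL^q_x}N^{q-1}+\|G\|^2_{L^{5q/(q+3)}_{t,x}}N^{q-2}.\qedhere
\]
\end{proof}

For $U\in L^5(\R^3\times I)$, consider mild solutions of
\begin{equation}\label{lin}
\partial_tw-\Delta w+\LP\dv(U\otimes w+w\otimes U+G)=\LP g,\qquad w(t_0)=a\in X.
\end{equation}
When $I=J$ and $G=g=0$, we set $A(U)a:=\frac12w(\cdot/2,-\frac14)$.

\begin{Lemma}\label{linlem}
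Problem \eqref{lin} has a solution in $Y(I)$. It is unique in $L^5(\R^3\times I)$, and
\begin{equation}\label{linest}
\|w\|_{Y(I)}\le Ce^{C\|U\|_{L^5}^5}\big(\|a\|_{L^5}+\|G\|_{L^{25/8}}+\|g\|_{L^1_tL^5_x}\big).
\end{equation}
The map $A:L^5(\R^3\times J)\to\mathcal L(X)$ is continuous, $\|A(0)\|\le2^{-2/5}$, and $A(U)-A(0)$ is compact.
\end{Lemma}
\begin{proof}
Split $I$ into at most $1+C\|U\|_{L^5}^5$ intervals on which the norm of $U$ is small. Since $\|U\otimes w\|_{L^{25/8}}\le\|U\|_{L^5}\|w\|_{L^{25/3}}$, Lemma \ref{heat} with $q=5$ gives existence and \eqref{linest}. The case $q=3$ gives uniqueness in $L^5$. Applying \eqref{linest} to a difference shows that $A$ is continuous. The bound on $A(0)$ follows by scaling.

By continuity, it suffices to prove compactness when $U\in C_c^\infty(\R^3\times(-1,-\frac14))$. For $s$ bounded below, the kernel of $e^{s\Delta}\LP\dv$ and its gradient are $O((1+|x|)^{-4})$. The same bounds therefore hold for $(A(U)-A(0))a$, uniformly for $\|a\|_{L^5}\le1$. Such a family is precompact in $L^5$.
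\end{proof}

\begin{Lemma}\label{mild}
Let $U$ be divergence-free and belong to $L^5(\R^3\times I)$ for every compact $I\subset(-\infty,0)$. Suppose that it solves the unforced equations against divergence-free test fields. Then $U\in Y(I)$, and $U$ is a mild solution on each such $I$.
\end{Lemma}
\begin{proof}
Let $\zeta(t)$ be smooth and vanish near the left endpoint of $I$, and put $w=\zeta U$. Let $\tilde w\in L^5$ be the Duhamel integral with $a=0$, $G=U\otimes w\in L^{5/2}$ and $g=\zeta'U$. Then $(\partial_t-\Delta)(w-\tilde w)$ has zero divergence and curl. Its mollifications are harmonic in $x$ and lie in $L^5$, so it vanishes. Hence $w=\tilde w$. Thus $w$ is the $L^5$ solution of \eqref{lin} with coefficient $U/2$, $a=G=0$ and $g=\zeta'U$. By Lemma \ref{linlem}, $w\in Y(I)$. Since $I$ and $\zeta$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Concentration at every scale}
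Fix $\psi\in C_c^\infty(B_1;[0,1])$ with $\psi=1$ on $B_{1/2}$. For $v\in\mathcal S(E)$ we write $V:=\psi v$, extended by zero to $\R^3\times(-\infty,0)$. The next lemma is a form of local smoothing \cite{JS,BP20}. Its proof uses the weighted energy estimate of \cite{FL}.

\begin{Lemma}\label{conc}
There is a universal $\eta>0$, and for each $E\ge1$ an integer $k_0(E)$, with the following property. If $v\in\mathcal S(E)$, $k\ge k_0(E)$ and $\W(S^kV)<\eta$, then $|v|\le2^k$ almost everywhere in $Q_{2^{-k-3}}$.
\end{Lemma}
\begin{proof}
Write $p=\mathcal R_i\mathcal R_j(V_iV_j)+\pi$. Then $\Delta\pi=\dv F$ in $B_{1/2}$, so $\|\pi\|_{L^{3/2}(-1,0;L^\infty(B_{1/4}))}\lesssim E^2$. Put $\lambda=2^{-k}\le\frac18$ and
\[
u=v_\lambda,\quad P=\mathcal R_i\mathcal R_j(V_{\lambda,i}V_{\lambda,j}),\quad g=\phi^{1/2}V_\lambda,\quad y(t)=\|g(t)\|_{L^2}^2 .
\]
We use the local energy inequality for $u$ on $(-1,0)$, with weight $\varphi=\psi(\lambda x)^2\phi$. Scaling gives
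\[
\sup_t\int|u|^2\le\lambda^{-1}E^2,\qquad\iint\big(|u|^3+|p_\lambda|^{\frac32}\big)\lesssim\lambda^{-2}E^3,\qquad\|F_\lambda\|_{L^6}\le\lambda^{\frac{13}6}E .
\]
The force thus contributes $O(\lambda E^2)$. Where $|x|\ge1/(4\lambda)$ we have $|\nabla\varphi|+|\Delta\varphi|\lesssim\lambda^3$, so this region contributes $O(\lambda E^3)$.

Where $|x|<1/(4\lambda)$ we have $u=V_\lambda$ and $\varphi=\phi$, with $|\Delta\phi|\lesssim\phi$ and $|\nabla\phi|\le2\phi^{3/2}$. The rescaled $\pi$ has $L^{3/2}_tL^\infty_x$ norm $O(\lambda^{2/3}E^2)$ there. Since $\int|V_\lambda|\phi^{3/2}\lesssim y^{1/2}\le\lambda^{-1/2}E$, it contributes $O(\lambda^{1/6}E^3)$. The weight $\phi^{6/5}$ is in the Muckenhoupt class $A_{6/5}$, so the weighted Calder\'on--Zygmund inequality gives
\[
\int(|V_\lambda|^2+|P|)|V_\lambda|\phi^{\frac32}\lesssim\|g\|_{L^{12/5}}^2\|g\|_{L^6}\lesssim y^{\frac34}\|\nabla g\|_{L^2}^{\frac32}.
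\]
Finally, $\|\nabla g\|_{L^2}^2\le2\int|\nabla u|^2\varphi+Cy+C\lambda^3E^2$. By Young's inequality, for almost all $s<t$,
\[
y(t)+\frac12\int_s^t\|\nabla g\|_{L^2}^2\le y(s)+C\int_s^t(y+y^3)+C\lambda^{\frac16}E^3 .
\]

Choose $k_0$ so that $\lambda^{1/6}E^3\le\eta$, and choose an admissible $s\in J$ with $y(s)\le2\eta$. For small $\eta$, a continuity argument gives $y+\int_s^0\|\nabla g\|_{L^2}^2\lesssim\eta$ almost everywhere on $(s,0)$. Hence $u$ is $O(\eta^{1/2})$ in $L^3(B_2\times(-\frac14,0))$. The part of $P$ generated outside $B_2$ is $O(y)$ on $B_1$, so $\|p_\lambda\|_{L^{3/2}(Q_{1/2})}\lesssim\eta$. Also $\|F_\lambda\|_{L^6}\le\eta$.

Thus $\int_{Q_{1/2}}(|u|^3+|p_\lambda|^{3/2}+|F_\lambda|^6)$ is as small as we wish. The $\varepsilon$-regularity theorem of \cite{CKN}, in the form \cite[Corollary 2.1.3]{BPo}, then gives $|u|\le1$ in $Q_{1/8}$.
\end{proof}

\subsection{Compactness without pressure bounds}
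Let $\mathcal X$ be the Polish space $L^2_{\rm loc}(\R^3\times(-\infty,0);\R^3)$. The map $S$ is a homeomorphism of $\mathcal X$, and $h,\W$ are lower semicontinuous on it.

\begin{Definition}
$\mathcal A$ is the set of $U\in\mathcal X$ that satisfy the hypotheses of Lemma \ref{mild} and have $\W(S^kU)\ge\eta$ for every $k\in\mathbb Z$.
\end{Definition}
This set is Borel and $S$-invariant.

\begin{Lemma}\label{compact}
Let $u_i\in\mathcal X$ solve \eqref{NSE} in $Q_{R_i}$, where $R_i\to\infty$ and the forces tend to zero in $L^6(Q_{R_i})$. Suppose that for every $m\in\mathbb Z$,
\[
\limsup_ih(S^mu_i)<\infty,\qquad\liminf_i\W(S^mu_i)\ge\eta.
\]
Then a subsequence converges in $\mathcal X$ to an element of $\mathcal A$.
\end{Lemma}
\begin{proof}
We use the interior Stokes estimate of Chen, Strain, Tsai and Yau, as stated in \cite[Lemma 2.1.1]{BPo}: a distributional solution $w$ of the Stokes system in $Q_1$ with right-hand side $\dv G+H$ obeys
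\[
\|\nabla w\|_{L^{5/2}(Q_{3/4})}\lesssim\|G\|_{L^{5/2}(Q_1)}+\|H\|_{L^{5/2}(Q_1)}+\|w\|_{L^{5/2}(Q_1)}.
\]
Let $K$ be a compact cylinder and $\rho_\delta$ a radial mollifier in space. For large $i$, this estimate and the $L^5$ bound give
\[
\|u_i-\rho_\delta*u_i\|_{L^2(K)}\lesssim_K\delta,\qquad\|\rho_L*u_i\|_{L^2(K)}\lesssim_KL^{-3/5}.
\]
By Newton's theorem, $\chi=(-\Delta)^{-1}(\rho_\delta-\rho_L)$ has compact support. On $K$, for large $i$,
\[
(\rho_\delta-\rho_L)*u_i=\curl\curl(\chi*u_i).
\]
The operator on the right annihilates the pressure gradient. The equation therefore bounds these functions in $W^{1,5/2}(K)$, including the time derivative. Rellich's theorem, followed by $\delta\to0$ and $L\to\infty$, shows that $(u_i)$ is precompact in $L^2(K)$. Any limit in $\mathcal X$ solves the unforced equations. The lower bounds pass to the limit by the tail estimate in \eqref{basic}.
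\end{proof}

\subsection{Linear recursions along typical orbits}
For a map $\T$ from a measure-preserving system $(\Omega,\mu,S)$ to bounded operators, write $\T^n(\omega)=\T(S^{n-1}\omega)\cdots\T(\omega)$. We need the following case of the multiplicative ergodic theorem of Lian and Lu \cite{LL}. It is obtained by grouping the Lyapunov exponents above and below $\log\beta$.

\begin{Theorem}[\cite{LL}]\label{MET}
Let $S$ be invertible and ergodic on a standard probability space, and let $Z$ be a separable Banach space. Let $\T:\Omega\to\mathcal L(Z)$ be strongly measurable, with injective values and $\log^+\|\T\|\in L^1$. Suppose that $\T(\omega)-\T_*$ is compact for a fixed operator $\T_*$. Then, for all but countably many $\beta>\|\T_*\|$, there are strongly measurable finite-rank projections $\Pi(\omega)$ such that almost surely:
\begin{enumerate}
\item $\Pi(S\omega)\T(\omega)=\T(\omega)\Pi(\omega)$, and $\T(\omega)$ maps $\operatorname{ran}\Pi(\omega)$ onto $\operatorname{ran}\Pi(S\omega)$. Thus negative iterates are defined on these ranges.
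\item $\limsup_n\|\T^n(\omega)(I-\Pi(\omega))\|^{1/n}<\beta$ and $\limsup_n\|\T^{-n}(\omega)\Pi(\omega)\|^{1/n}<\beta^{-1}$.
\item $\log^+\|\Pi(S^n\omega)\|=o(n)$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{rec}
Let $\mu$ be an ergodic $S$-invariant probability measure on $\mathcal A$ with $\int h\,d\mu<\infty$. There is $\beta\in(\frac45,1)$ such that, for $\mu$-almost every $U$, there are a finite-dimensional space $\mathcal E_0\subset X$ and numbers $K_j=e^{o(j)}$ with the following property. For $a,d_0,d_1,\ldots\in X$, the problem
\[
x_{k+1}=A(S^kU)x_k+d_k,\qquad x_0-a\in\mathcal E_0,
\]
has a solution, linear in the data, satisfying
\begin{equation}\label{recest}
\|x_k\|\le\beta^k\Big(K_0\|a\|+\sum_{j\ge0}K_{j+1}\beta^{-j-1}\|d_j\|\Big)
\end{equation}
whenever the right-hand side is finite.
\end{Lemma}
\begin{proof}
Restriction to $J$ is a Borel map from $\mathcal A$ to the separable space $L^5(\R^3\times J)$, because preimages of closed balls are closed. So $A$ is measurable, and $\log^+\|A\|\lesssim1+h$ is integrable.

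To obtain injectivity we use a standard extension (compare \cite{Thi}). On $Z=\ell^1(\mathbb N_0;X)$ set
\[
\T(U)(z_0,z_1,\ldots)=\big(A(U)z_0,\tfrac1{25}z_0,\tfrac1{25}z_1,\ldots\big).
\]
Then $\|\T(0)\|\le2^{-2/5}+\frac1{25}<\frac45$. Theorem \ref{MET} therefore applies with $\T_*=\T(0)$ and some $\beta\in(\frac45,1)$. The function
\[
K(U):=\sup_{n\ge0}\max\big\{\beta^{-n}\|\T^n(U)|_{\ker\Pi(U)}\|,\ \beta^n\|\T^{-n}(U)|_{\operatorname{ran}\Pi(U)}\|\big\}
\]
is measurable, at least $1$, and almost surely finite. The cocycle identity gives
\[
K(U)\le\max\{1,\beta^{-1}\|\T(U)\|\}\,K(SU).
\]
Hence $\log K-\log K\circ S$ has integrable positive part. By Birkhoff's theorem, $n^{-1}\log K(S^nU)$ converges almost surely in the extended reals. It tends to zero in probability, so the limit is zero. Thus $K_j:=K(S^jU)(1+\|\Pi(S^jU)\|)=e^{o(j)}$.

Identify $X$ with the zeroth coordinate of $Z$, and let a subscript $j$ on $\T$ or $\Pi$ denote evaluation at $S^jU$. Set
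\[
\xi_k=\T_0^k(I-\Pi_0)a+\sum_{j<k}\T_{j+1}^{k-j-1}(I-\Pi_{j+1})d_j-\sum_{j\ge k}\T_{j+1}^{k-j-1}\Pi_{j+1}d_j .
\]
This sequence obeys \eqref{recest}, solves $\xi_{k+1}=\T(S^kU)\xi_k+d_k$, and has $\xi_0-a\in\operatorname{ran}\Pi_0$. Taking zeroth coordinates proves the lemma.
\end{proof}

\section{Removal of the force via scale-invariant measures}\label{S3}
\subsection{Construction of the measure}
We allow a sequence of solutions, each concentrating on only finitely many scales. This will be needed for Theorem \ref{T2}.

\begin{Proposition}\label{measure}
Let $v^j\in\mathcal S(E_j)$ and $V^j=\psi v^j$. Let $m_j,n_j$ be integers with $m_j\to\infty$, $m_j/n_j\to0$ and $E_j\le2^{m_j}$. Suppose that
\[
\W(S^kV^j)\ge\eta\quad(m_j\le k<n_j),\qquad\limsup_j\frac1{n_j}\sum_{k=0}^{n_j-1}h(S^kV^j)\le\ell<\infty .
\]
Then there is an ergodic $S$-invariant probability measure $\mu$ on $\mathcal A$ with $\int h\,d\mu\le\ell$. Moreover, $\mu$-almost every $U$ is a limit of a sequence $S^{k_i}V^{j_i}$ with $j_i,k_i\to\infty$.
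\end{Proposition}
\begin{proof}
Discard finitely many $j$. Let $I_j=\{2m_j,\ldots,n_j-m_j-1\}$ and
\[
\nu_j=|I_j|^{-1}\sum_{k\in I_j}\delta_{S^kV^j}.
\]
For $L\ge1$, consider the finite sets
\[
G_{L,j}=\{S^kV^j:\ k\in I_j,\ h(S^{k+m}V^j)\le2^{|m|}L\text{ for all }|m|\le m_j\}.
\]
Chebyshev's inequality, summed over $m$, gives $\nu_j(G_{L,j})\ge1-C(1+\ell)/L$.

Any sequence $u_i\in G_{L,j_i}$ with $j_i\to\infty$ satisfies the hypotheses of Lemma \ref{compact}, since the rescaled force has norm at most $2^{-13k/6}E_j$. Hence the sets $\Gamma_{L,i}=\overline{\bigcup_{j\ge i}G_{L,j}}$ are compact, and $\Gamma_L=\bigcap_i\Gamma_{L,i}$ is contained in $\mathcal A$.

By Prokhorov's theorem, a subsequence of $\nu_j$ converges weakly to a probability measure $\nu$. It is invariant, because $\|S_*\nu_j-\nu_j\|\le2/|I_j|$. Since each $\Gamma_{L,i}$ is closed, $\nu(\Gamma_L)\ge1-C(1+\ell)/L$. So $\nu$ is carried by $\bigcup_{L\in\mathbb N}\Gamma_L$, which consists of limits of the stated form. Lower semicontinuity gives $\int h\,d\nu\le\ell$. Some ergodic component of $\nu$ has both of these last properties.
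\end{proof}

\subsection{Realisation of typical blow-up limits}
To treat both systems at once, consider on $\R^3\times[-1,0)$
\begin{equation}\label{FB}
\partial_tu-\Delta u+\LP\dv(u\otimes u)=\LP(f+\vartheta\e),\qquad\partial_t\vartheta-\Delta\vartheta+\dv(u\vartheta)=0 .
\end{equation}

\begin{Proposition}\label{real}
Let $\mu$ be as in Lemma \ref{rec}. For $\mu$-almost every $U$ there are a finite-dimensional space $\mathcal E\subset\Cs$ and constants $\delta_0,\gamma,C_0>0$ such that the following holds. Let $a\in X$, and suppose that
\[
\delta:=\|a\|_{L^5}+\|\vartheta_0\|_{L^5}+\|\vartheta_0\|_{L^\infty}+\|f\|_{L^\infty_tL^5_x}\le\delta_0 .
\]
Then there is $\mathfrak e=\mathfrak e(a,\vartheta_0,f)\in\mathcal E$, depending continuously on its arguments, with $\|\mathfrak e\|_{L^5}\le C_0\delta$, such that \eqref{FB} has a mild solution with data $(U(-1)+a+\mathfrak e,\vartheta_0)$ and
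\begin{equation}\label{close}
\|S^k(u-U)\|_{Y(J)}\le C_0\delta\,4^{-\gamma k}\qquad(k\ge0).
\end{equation}
If these data lie in $H^\infty$ and $f\in C_c^\infty(\R^4)$, then the solution is strong, has bounded energy and is singular at the origin. In that case $\W(S^ku)\ge\eta/4$ for large $k$, and
\begin{equation}\label{birk}
\lim_{\tau\downarrow0}\frac1{\log(1/\tau)}\int_{-1}^{-\tau}\!\int_{\R^3}|u|^5=\frac1{\log4}\int h\,d\mu .
\end{equation}
\end{Proposition}
\begin{proof}
Fix $U$ for which Lemma \ref{rec} holds and $n^{-1}\sum_{k<n}h(S^kU)\to\int h\,d\mu$. Then $h(S^kU)=o(k)$. Define $\gamma$ by $4^{-\gamma}=\beta^{2/3}$. For sources $G,g$, let
\[
G_k=4^{-k}G(2^{-k}x,4^{-k}t),\qquad g_k=8^{-k}g(2^{-k}x,4^{-k}t),\qquad t\in J.
\]
For $w\in C([-1,0);X)$ and for such sources, set
\[
\|w\|_*=\sup_{k\ge0}\beta^{-\frac{2k}3}\|S^kw\|_{Y(J)},\qquad
\|(G,g)\|_{**}=\sup_{k\ge0}\beta^{-\frac{4k}3}\big(\|G_k\|_{L^{25/8}}+\|g_k\|_{L^1_tL^5_x}\big).
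\]

\textbf{Step 1: The linear problem on all scales.}
We construct a bounded linear map $(a,G,g)\mapsto w$, for these norms, such that $w$ solves the equation in \eqref{lin} on $[-1,0)$ and $w(-1)-a\in\mathcal E_0$.

For any solution $w$, the values $x_k=(S^kw)(-1)$ obey $x_{k+1}=A(S^kU)x_k+d_k$. Here $d_k$ is the rescaled final value of the solution on $J$ with coefficient $S^kU$, sources $G_k,g_k$ and zero data. By \eqref{linest},
\[
\|d_k\|\le e^{o(k)}\beta^{4k/3}\|(G,g)\|_{**}.
\]
So the series in \eqref{recest} converges. Take $w(-1)=x_0$ from Lemma \ref{rec}. Another use of \eqref{linest} gives
\[
\|S^kw\|_{Y(J)}\le e^{o(k)}\beta^k\big(\|a\|_{L^5}+\|(G,g)\|_{**}\big),
\]
which bounds $\|w\|_*$.

\textbf{Step 2: Compactly supported corrections.}
Write $w(-1)=a+\mathfrak e_0(a,G,g)$ in Step 1. Since $\Cs$ is dense in $X$, there is a linear map $\iota:\mathcal E_0\to\Cs$ such that $z\mapsto\mathfrak e_0(\iota z-z,0,0)$ has norm at most $\frac12$. Solve
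\[
z=\mathfrak e_0(a+\iota z-z,G,g)
\]
by a Neumann series, and apply Step 1 to $(a+\iota z-z,G,g)$. The resulting solution has $w(-1)=a+\iota z$. We obtain a bounded linear solver $\mathcal K(a,G,g)$ whose corrections lie in $\mathcal E:=\iota\mathcal E_0$.

\textbf{Step 3: The nonlinear problem.}
H\"older's inequality, scaling and $2^{-12/5}<\beta^{4/3}$ give
\begin{equation}\label{bil}
\|(w\otimes w',g)\|_{**}\lesssim\|w\|_*\|w'\|_*+\|g\|_{L^\infty_tL^5_x},\qquad\|w(t)\|_{L^5}\lesssim|t|^{\gamma-\frac15}\|w\|_* .
\end{equation}
Let $\vartheta[w]$ solve the second equation of \eqref{FB} with drift $U+w\in C([-1,0);X)$ and data $\vartheta_0$. The drift is divergence-free, so the $L^5$ and $L^\infty$ norms of $\vartheta[w]$ do not increase.

Let $\vartheta'$ correspond to $(w',\vartheta_0')$. The difference $d=\vartheta[w]-\vartheta'$ solves the same equation with source $-\dv((w-w')\vartheta')$. The $L^5$ energy estimate gives $\frac{d}{dt}\|d\|_{L^5}^2\lesssim\|(w-w')\vartheta'\|_{L^5}^2$. These estimates are justified by mollifying the drifts on compact time intervals. Since $|t|^{-2/5}$ is integrable,
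\begin{equation}\label{templip}
\|d\|_{L^\infty_tL^5_x}\lesssim\|\vartheta_0-\vartheta_0'\|_{L^5}+\|\vartheta_0'\|_{L^\infty}\|w-w'\|_* .
\end{equation}

Consider the map
\[
\Phi(w)=\mathcal K(a,\,w\otimes w,\,f+\vartheta[w]\e).
\]
By \eqref{bil}--\eqref{templip}, there is $C_1$ such that
\[
\|\Phi(w)\|_*\le C_1(\delta+\|w\|_*^2),\qquad\|\Phi(w)-\Phi(w')\|_*\le C_1(\delta+\|w\|_*+\|w'\|_*)\|w-w'\|_* .
\]
For small $\delta_0$, the map is a uniform contraction of the ball of radius $2C_1\delta_0$. Its fixed point has norm at most $2C_1\delta$ and depends continuously on $(a,\vartheta_0,f)$. By Lemma \ref{mild}, the pair $(U+w,\vartheta[w])$ is the required solution, with $\mathfrak e=w(-1)-a$.

\textbf{Step 4: Smoothness and blow-up.}
For $H^\infty$ data there is a local strong solution. It agrees with ours, by uniqueness in the subcritical class $C_tL^5_x$. Its temperature is bounded in $L^2\cap L^\infty$, so the Prodi--Serrin criterion continues it to all $t<0$. The energy identity bounds its energy and dissipation up to $t=0$.

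By \eqref{close}, $|h(S^ku)^{1/5}-h(S^kU)^{1/5}|\lesssim4^{-\gamma k}$. Since $h(S^kU)=o(k)$, the differences $h(S^ku)-h(S^kU)$ are summable. This proves \eqref{birk} for $\tau=4^{-n}$, and monotonicity in $\tau$ gives the full limit.

Since $\W^{1/2}$ is a seminorm, \eqref{basic} and \eqref{close} give $\W(S^ku)\ge\eta/4$ for large $k$. If $u$ were bounded in some $Q_r$, then with $\lambda=2^{-k}$ we would have
\[
\W(S^ku)\le\sup_{-\lambda^2\le t<0}\lambda\int\frac{|u(x,t)|^2}{\lambda^2+|x|^2}\,dx\lesssim\lambda\big(r\|u\|_{L^\infty(Q_r)}^2+r^{-2}\|u\|_{L^\infty_tL^2_x}^2\big)\to0 .
\]
So the origin is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{conc}, $\W(S^kV)\ge\eta$ for all large $k$. Choose $n_j\to\infty$ such that $\tau=4^{-n_j}$ realises the lower limit defining $\kappa(v)$. Apply Proposition \ref{measure} with $v^j=v$, $m_j=\lfloor\sqrt{n_j}\rfloor$ and $\ell=\kappa(v)\log4$.

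Pick a blow-up limit $U$ for which Proposition \ref{real} holds. Choose $u_0\in\Cs$ with $\|u_0-U(-1)\|_{L^5}\le\delta_0$, and take $a=u_0-U(-1)$, $\vartheta_0=0$ and $f=0$. The resulting solution has data $u_0+\mathfrak e\in\Cs$. The conclusions follow from \eqref{close} and \eqref{birk}.
\end{proof}

The solution just constructed is suitable in $Q_1$, and the last paragraph applies to any measure as in Lemma \ref{rec}. The definition of $\kappa_*$ therefore gives
\begin{equation}\label{lower}
\int h\,d\mu\ge\kappa_*\log4\qquad\text{for every ergodic invariant probability measure $\mu$ on }\mathcal A .
\end{equation}

\section{Application I: the sharp quantitative estimate and Orlicz norms}\label{S4}
\subsection{Critical norms at a slow singularity}
\begin{Lemma}\label{crit}
Let $u$ be a strong solution of \eqref{NSE} on $\R^3\times[-1,0)$ with force $g\in L^\infty_t(L^2_x\cap L^3_x)$. Suppose that $\int_{-1}^t\|u\|_{L^5}^5\lesssim\log(e/|t|)$. Then, uniformly in $t<0$ and $m\ge1$,
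\[
\|u(t)\|_{L^3}^3\lesssim\log(e/|t|),\qquad\int_{\{|u(t)|\le2^m\}}|u(t)|^3\lesssim m .
\]
In particular, $\int|u|^3(\log(e+|u|))^{-1-\varepsilon}dx$ is bounded in time for each $\varepsilon>0$. The constants may depend on $u$.
\end{Lemma}
\begin{proof}
Let $P=\mathcal R_i\mathcal R_j(u_iu_j)$. Testing the equation with $|u|u$ gives
\[
\tfrac{d}{dt}\|u\|_{L^3}^3\lesssim\int P^2|u|+\|g\|_{L^3}\|u\|_{L^3}^2\lesssim\|u\|_{L^5}^5+1+\|u\|_{L^3}^3 .
\]
This proves the first bound, and the second for $t\le t_m:=-4^{-2m}$.

For $t>t_m$, use Duhamel's formula from $t_m$ to write $u=y+z$, where $z$ is the contribution of $u\otimes u$. Then $\|y(t)\|_{L^3}^3\lesssim m$. By the energy estimate for $z$ and the Cauchy--Schwarz inequality,
\[
\|z(t)\|_{L^2}^2\lesssim\int_{t_m}^0\!\int|u|^4\le\sum_{k\ge2m}\Big(\int_{4^{-k}J}\|u\|_{L^3}^3\Big)^{\frac12}\Big(\int_{4^{-k}J}\|u\|_{L^5}^5\Big)^{\frac12}\lesssim\sum_{k\ge2m}k2^{-k}\lesssim m4^{-m}.
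\]
Where $|u|\le2^m$ we have $|u|^3\le8|y|^3+2^{m+2}|z|^2$, which gives the second bound. Finally, the set $\{2^{2^j}<|u|\le2^{2^{j+1}}\}$ contributes $O(2^{-\varepsilon j})$ to the Orlicz integral.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
At a singular point, Lemma \ref{conc} and \eqref{basic} give $h(S^kV)\gtrsim\eta^{5/2}$ for all large $k$. Hence $\kappa_*>0$.

\textbf{Step 1: The estimate.}
Suppose that (1) fails for some $E$ and $\kappa<\kappa_*$. Then there are $v^j\in\mathcal S(E)$ with
\[
\|v^j\|_{L^\infty(Q_{1/2})}>N_j:=j\exp\Big(\frac1{2\kappa}\int_{Q_1}|v^j|^5\Big).
\]
Choose a point of $Q_{1/2}$ at which $\{|v^j|>N_j\}$ has density one with respect to backward parabolic cylinders. Translate it to the origin and apply $S$. The new solutions, still denoted by $v^j$, lie in $\mathcal S(CE)$ and satisfy
\[
\|v^j\|_{L^\infty(Q_r)}>N_j/2\quad(0<r\le1),\qquad\int_{Q_1}|v^j|^5\le2\kappa\log N_j .
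\]
Let $n_j=\lfloor\log_2(N_j/2)\rfloor$. By Lemma \ref{conc}, $\W(S^kV^j)\ge\eta$ for $k_0(CE)\le k\le n_j$. Proposition \ref{measure} now applies with $m_j=\lfloor\sqrt{n_j}\rfloor$ and $\ell=\kappa\log4$. This contradicts \eqref{lower}.

\textbf{Step 2: The extremal solution.}
Suppose that $\kappa_*<\infty$. Take $v^j\in\mathcal S(E_j)$, singular at the origin, with $\kappa(v^j)\to\kappa_*$. Choose $m_j\ge\max\{j,k_0(E_j),\log_2E_j\}$, and then $n_j\ge jm_j$ such that
\[
\frac1{n_j}\sum_{k=0}^{n_j-1}h(S^kV^j)\le\big(\kappa(v^j)+\tfrac1j\big)\log4 .
\]
Proposition \ref{measure} and \eqref{lower} give an ergodic measure $\mu_*$ with $\int h\,d\mu_*=\kappa_*\log4$. Fix $U_*$ for which Proposition \ref{real} holds with this measure.

Choose $u_0\in\Cs$ within $\delta_0/2$ of $U_*(-1)$ in $L^5$. Given $F$, put $\lambda=\sqrt T$ and $f(x,t)=\lambda^3F(\lambda x,\lambda^2(t+1))$. Then $\|f\|_{L^\infty_tL^5_x}\lesssim_F\lambda^{12/5}$. For small $T$ we may therefore apply Proposition \ref{real} with $a=u_0-U_*(-1)$ and $\vartheta_0=0$. By \eqref{birk} and Lemma \ref{crit}, the function
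\[
v(x,t)=\lambda^{-1}u(\lambda^{-1}x,\lambda^{-2}t-1)
\]
has all the properties in (2).

\textbf{Step 3: Sharpness.}
Let $u$ be the solution of Step 2 for $F=0$. Along a subsequence of $k$, the numbers $h(S^ku)$ are bounded. Since $\W(S^ku)\ge\eta/4$, the tail estimate in \eqref{basic} gives $R,c>0$ with $\sup_{B_R\times J}|S^ku|\ge c$ along this subsequence.

The solutions $u^k(x,t)=\frac12u(x/2,t/4-4^{-k-1})$, $k\ge1$, lie in a fixed class $\mathcal S(E)$. For large $k$ in the subsequence,
\[
\|u^k\|_{L^\infty(Q_{1/2})}\ge c2^{k-1},\qquad\int_{Q_1}|u^k|^5\le(\kappa_*+o(1))\,k\log4 .
\]
Thus \eqref{sharp} implies $2^k\lesssim2^{k(\kappa_*+o(1))/\kappa}$, which forces $\kappa\le\kappa_*$.\qed

\section{Application II: Boussinesq singularities from rest}\label{S5}
We use the standard local theory for \eqref{Bous} in $H^2$. It preserves $H^\infty$. The set of data whose solutions exist up to a given time is open, and the solutions depend continuously on the data.

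\subsection{Generating velocity from temperature}
For a unit vector $\xi$, put
\[
b_\xi=\e-\xi_3\xi,\qquad M_\xi=\xi_3\,\xi\otimes b_\xi,
\]
so that $M_\xi\nabla c=\xi_3(b_\xi\cdot\nabla c)\xi$. Below, a \emph{family} is a continuous map from a fixed compact metric space $Z$ into $H^\infty$.

\begin{Lemma}\label{pulse}
Let $a_z,\vartheta_z,\Theta_z$ be families, with $a_z$ divergence-free and $\vartheta_z,\Theta_z$ scalar. For every $\delta>0$ there are $t_1>0$ and a family $\theta_{0,z}$ such that the solutions of \eqref{Bous} with data $(a_z,\theta_{0,z})$ exist up to $t_1$ and satisfy
\[
\big\|v_z(t_1)-a_z-\tfrac18\LP(M_\xi\nabla\Theta_z^2)\big\|_{H^2}+\|\theta_z(t_1)-\vartheta_z\|_{H^2}\le\delta\qquad(z\in Z).
\]
\end{Lemma}
\begin{proof}
All constructions are continuous in $z$ and all bounds are uniform, so we omit $z$. Let $s=t/\epsilon^2$, $y=\xi\cdot x/\epsilon$ and $D=\xi\partial_y+\epsilon\nabla_x$. We look for $v=\epsilon^{-1}W(x,y,s)$ and $\theta=\epsilon^{-3}H(x,y,s)$, periodic in $y$. The equations become
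\begin{equation}\label{two}
\begin{gathered}
\partial_sW-D^2W+D\cdot(W\otimes W)+DP=H\e,\qquad D\cdot W=0,\\
\partial_sH-D^2H+D\cdot(WH)=0 .
\end{gathered}
\end{equation}

\textbf{Step 1: The expansion.}
A \emph{profile} is a real finite sum of terms $c(x)s^me^{-ls}e^{iny}$, where $c\in H^\infty$, $m,l\in\mathbb N_0$, $n\in\mathbb Z$, and $l\ge1$ if $n\ne0$. Profiles form an algebra. A bar denotes the mean in $y$. Primitives in $s$ of means are profiles. The equation $(\partial_s-\partial_y^2)g=g'$ with zero data preserves profiles of mean zero.

We construct formal series $W=\sum\epsilon^jW_j$ and $H=\sum\epsilon^jH_j$ of profiles, with
\[
W_j=\overline W_j+\xi\times\partial_yB_j+\curl_xB_{j-1},\qquad\dv\overline W_j=0,\qquad\overline B_j=0 .
\]
Terms with negative index are zero. This form ensures $D\cdot W=0$. At order zero take
\[
H_0=\Theta e^{-s}\cos y,\qquad W_0=\Theta se^{-s}b_\xi\cos y .
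\]
Since $\xi\cdot W_0=0$, these solve \eqref{two} at leading order, the pressure absorbing $H_0\xi_3\xi$.

At order $j\ge1$, first solve the averaged equations
\begin{align*}
\partial_s\overline H_j&=\Delta\overline H_{j-2}-\sum_{i+l=j-1}\dv\overline{W_iH_l},\\
\partial_s\overline W_j&=\Delta\overline W_{j-2}+\LP\Big(\overline H_j\e-\sum_{i+l=j-1}\dv\overline{W_i\otimes W_l}\Big).
\end{align*}
For $j\le3$, the right-hand side of the first equation decays exponentially, provided that $\overline H_1$ does. We may therefore impose the terminal conditions
\[
\overline H_1(\infty)=\overline H_2(\infty)=0,\qquad\overline H_3(\infty)=\vartheta .
\]
We take $\overline W_1(0)=a$, and zero initial data for all other means.

Now $\xi\cdot W_j=\xi\cdot(\overline W_j+\curl_xB_{j-1})$ is known. Because $\xi\cdot W_0=0$, the oscillating part of $H_j$ solves a heat equation in $(y,s)$ with a known source. We solve it with zero data. The oscillating part of the momentum equation then reads
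\[
(\partial_s-\partial_y^2)(\xi\times\partial_yB_j)+\xi\,\partial_yP_j=\text{a known profile of mean zero}.
\]
Its component along $\xi$ determines $P_j$. Its orthogonal component determines $B_j\perp\xi$ with $B_j(0)=0$. This completes the induction.

At first order, with $q=b_\xi\cdot\nabla\Theta^2$, we have
\[
\overline H_1=\frac q2\int_s^\infty re^{-2r}\,dr,\qquad\dv\overline{W_0\otimes W_0}=\frac q2s^2e^{-2s}b_\xi .
\]
Since $\int_0^\infty s^2e^{-2s}ds=\frac14$, it follows that
\begin{equation}\label{kick}
\overline W_1(\infty)=a+\tfrac18\LP\big(q(\e-b_\xi)\big)=a+\tfrac18\LP(M_\xi\nabla\Theta^2).
\end{equation}

\textbf{Step 2: Stability.}
Truncate at order $N$:
\[
W^N=\sum_{j\le N}\epsilon^j\overline W_j+D\times\sum_{j\le N}\epsilon^jB_j,\qquad H^N=\sum_{j\le N}\epsilon^jH_j .
\]
The velocity $W^N$ is exactly divergence-free and equals $\epsilon a$ at $s=0$. Let $s_1=6\log(1/\epsilon)$. Regard $W^N,H^N$ as functions of $x'=x/\epsilon$ and $s$, so that \eqref{two} is \eqref{Bous}.

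For fixed $N$ and small $\epsilon$, their $W^{2,\infty}_{x'}$ norms on $[0,s_1]$ are at most $C(1+\|\Theta\|_{L^\infty})$, with $C$ independent of $N$. Up to a gradient, their residual is at most $\epsilon^{N-1}$ in $H^2_{x'}$. Let $d(s)$ be their $H^2_{x'}$ distance from the exact solution with the same data. The $H^2$ energy estimate gives
\[
(d^2)'\le C_*(d^2+d^4)+\epsilon^{2N-2},
\]
with $C_*$ independent of $N$. For $N$ large and then $\epsilon$ small, the exact solution therefore exists on $[0,s_1]$ with $d\le\epsilon^{6}$. In the original variables the error is $o(1)$ in $H^2$.

At $t_1=\epsilon^2s_1$, each term containing $e^{-ls}$ with $l\ge1$ contributes $O(\epsilon^{-5}s_1^Ce^{-s_1})=o(1)$ to $(v,\theta)$ in $H^2$. The remaining terms sum to $(\overline W_1(\infty),\vartheta)+O(\epsilon s_1^C)$. By \eqref{kick}, the lemma holds with $\theta_0=\epsilon^{-3}H^N|_{s=0}$.
\end{proof}

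\begin{Proposition}\label{control}
Let $Z$ be a compact subset of a finite-dimensional subspace of $X$, and let $\delta>0$. There are $t_1>0$ and a family $\theta_{0,z}\in C_c^\infty(\R^3)$ such that the solutions of \eqref{Bous} with data $(0,\theta_{0,z})$ exist up to $t_1$ and
\[
\|v_z(t_1)-z\|_{L^5}+\|\theta_z(t_1)\|_{L^5}+\|\theta_z(t_1)\|_{L^\infty}\le\delta\qquad(z\in Z).
\]
\end{Proposition}
\begin{proof}
\textbf{Step 1: Decomposing the target.}
The span of the matrices $M_\xi$ contains every symmetric trace-free matrix. Indeed, suppose that $B$ is orthogonal to all $M_\xi$. Then
\[
|\xi|^2\,\xi\cdot B\e=\xi_3\,\xi\cdot B\xi\qquad(\xi\in\R^3).
\]
Taking $\xi_3=0$ gives $B\e=c\e$, and then $\xi\cdot B\xi=c|\xi|^2$. So $B$ is orthogonal to all symmetric trace-free matrices.

The space $\Delta\Cs$ is dense in $X$, since an element of $L^{5/4}_\sigma$ annihilating it is biharmonic and hence zero. So there are $\varphi_z\in\Cs$, linear in $z$, with $\|\Delta\varphi_z-z\|_{L^5}\le\delta/4$ on $Z$. Write
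\[
\nabla\varphi_z+\nabla\varphi_z^T=\sum_{i=1}^nc_{i,z}M_{\xi^i},\qquad\text{so that}\qquad\Delta\varphi_z=\sum_{i=1}^nM_{\xi^i}\nabla c_{i,z},
\]
where the $c_{i,z}\in C_c^\infty$ are linear in $z$.

Fix $c_0>\sup|c_{i,z}|$ and a cutoff $\chi$ equal to $1$ near the origin. For large $L$, set
\[
\Theta_{i,z}=\chi(x/L)\sqrt{8(c_0+c_{i,z})},\qquad a^i_z=\frac18\sum_{l\le i}\LP(M_{\xi^l}\nabla\Theta_{l,z}^2).
\]
Then $\frac18\Theta_{i,z}^2=c_{i,z}+c_0\chi(x/L)^2$. Hence $a_z^n=\Delta\varphi_z+O(L^{-2/5})$ in $L^5$. Fix $L$ so that $\|a_z^n-z\|_{L^5}\le\delta/2$.

\textbf{Step 2: Successive pulses.}
We claim that, for every $i$ and every family $\vartheta_z$, the states $(a^i_z,\vartheta_z)$ can be reached from rest up to an arbitrarily small error in $H^2$. Here the arrival time is common to all $z$, and the initial temperatures form a family.

For $i=0$ this is trivial. For $i\ge1$, Lemma \ref{pulse} gives a family $\theta_z'$ such that the flow takes $(a^{i-1}_z,\theta_z')$ close to $(a^i_z,\vartheta_z)$. By compactness of $Z$ and continuous dependence, the same holds for all data uniformly close to $(a^{i-1}_z,\theta_z')$. Such data are reached from rest by the induction hypothesis.

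Take $i=n$ and $\vartheta_z=0$, and recall that $H^2\subset L^5\cap L^\infty$. Finally, multiply the initial temperatures by a common wide cutoff and use continuous dependence once more.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $U_*$ be as in Step 2 of the proof of Theorem \ref{T2}, and let $\mathcal E,\delta_0,C_0,\mathfrak e$ be given by Proposition \ref{real}. Let $\mathcal B$ be the closed unit ball of $\mathcal E$. Apply Proposition \ref{control} with $Z=U_*(-1)+\mathcal B$ and $\delta=\min\{\delta_0,C_0^{-1}\}$.

For $y\in\mathcal B$, put $z=U_*(-1)+y$ and
\[
\Psi(y)=\mathfrak e\big(v_z(t_1)-z,\ \theta_z(t_1),\ 0\big).
\]
This is a continuous map of $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $y$. For the corresponding $z$,
\[
v_z(t_1)=U_*(-1)+\big(v_z(t_1)-z\big)+\Psi(y).
\]
Thus the $H^\infty$ state $(v_z,\theta_z)(t_1)$ is exactly one of the data produced by Proposition \ref{real} with $f=0$. The solution starting from $(0,\theta_{0,z})$ is therefore strong up to $T=t_1+1$ and singular at $(0,T)$. Finally, \eqref{birk} and Lemma \ref{crit} with $g=\theta\e$ give \eqref{rates}--\eqref{orlicz}.\qed

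\end{document}
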